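\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\cS{{\mathcal S}}
\def\bA{{\mathbf A}}
\def\bB{{\mathbf B}}
\newcommand{\ib}{\bar\imath}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Art}{{\rm Art}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\hcat}{h_{\rm cat}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Spherical multitwists and Thurston's construction]{Spherical multitwists, intersection numbers and Thurston's construction}
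\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multitwist is a product of positive powers of twists along pairwise orthogonal spherical objects. We prove the optimal form of the inequality of Barbacovi--Kikuta on intersection numbers, for all multitwists, and extend their classification of the subgroups generated by two spherical twists to two multitwists.

For a connected configuration, the group is free or a dihedral Artin group. We compute the intersection numbers and the categorical entropy of every element; they are governed by the matrices of Thurston's construction on a real surface. No formality is assumed.

As an application, we characterize the center of the autoequivalence group of a K3 surface by the entropy of commutators.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\D$ be the bounded derived category of a smooth projective variety or, more generally, the perfect derived category of a proper dg-category with a Serre functor. A $d$-spherical object $E\in\D$ defines an autoequivalence $T_E$, which plays the role of a Dehn twist (\cite{ST}). Barbacovi--Kikuta studied these twists by means of the intersection number
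\[
i(M,N):=\sum_{p\in\ZZ}\dim\Hom(M,N[p]).
\]
They proved (\cite[Theorem 1.1]{BK}) that
\begin{equation}\label{BK-ineq}
i(E,M)\,i(E,N)\le i(T_E^nM,N)+i(M,N)\qquad(n\neq0).
\end{equation}
From this they obtained the classification of the subgroups generated by two spherical twists, and their results on centers for K3 surfaces. We replace \eqref{BK-ineq} by the optimal estimate, and then by exact formulas on the whole group generated by two multitwists. Throughout, $d$ is any non-zero integer.

\subsection{Multitwists and intersection number}\label{intro-1}
A \emph{collection} $\bA=(E_j,k_j)_{j\in I_A}$ is a non-empty finite family of spherical objects with $i(E_j,E_l)=0$ for $j\ne l$, together with integers $k_j\ge1$. Its \emph{multitwist} is $T_\bA:=\prod_jT_{E_j}^{k_j}$.

For a spherical object $E$, let $\gen E$ be the thick subcategory which it generates. We put
\[
\ib(E,M):=i(E,M'),
\]
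where $M'$ is obtained from $M$ by deleting the indecomposable summands lying in $\gen E$. If $M$ is spherical, then $\ib(E,M)=i(E,M)$ unless $M$ is a shift of $E$. In that case $\ib(E,M)=0$, as for a simple closed curve.

\begin{thm}[Theorem \ref{ineq}]\label{intro-ineq}
For any collection $\bA$, any $M,N\in\D$ and any $n\in\ZZ$,
\[
\Big|\,i(T_\bA^nM,N)-|n|\sum_{j}k_j\,\ib(E_j,M)\,\ib(E_j,N)\Big|\le i(M,N).
\]
\end{thm}

This implies \eqref{BK-ineq}, and improves it by the factor $|n|$ when $M$ and $N$ have no summands in $\gen E$. Both bounds are attained (Remark \ref{sharp}).

Now let $\bA$ and $\bB$ be two collections, and put $I:=I_A\sqcup I_B$ and $q_{jl}:=\ib(E_j,E_l)$. We call $(\bA,\bB)$ a \emph{connected pair} if the graph on $I$ whose edges are the pairs with $q_{jl}>0$ is connected. In this case the matrix
\[
\Lambda:=(k_jq_{jl})_{j,l\in I}
\]
has a Perron--Frobenius eigenvalue $\mu>0$, with a positive eigenvector $(p_j)$. Let $\Art_h:=\gen{a,b\mid aba\cdots=bab\cdots}$, with $h$ letters on each side, be the dihedral Artin group.

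\begin{thm}[Theorem \ref{class}]\label{intro-class}
Let $(\bA,\bB)$ be a connected pair.
\begin{enumerate}
\item If $\mu\ge2$, then $T_\bA$ and $T_\bB$ generate a free group of rank $2$.
\item If $\mu<2$, then $\mu=2\cos(\pi/h)$ for an integer $h\ge3$, and $\gen{T_\bA,T_\bB}\simeq\Art_h$.
\end{enumerate}
\end{thm}

For two spherical twists we have $\mu=i(E_1,E_2)$, and we recover the free group and the braid group of \cite[Section 5]{BK}. Disconnected pairs are treated in Corollary \ref{disconnected}. Both theorems fail for exponents of mixed signs (Remark \ref{sharp}).

Let the free group $F_2=\gen{a,b}$ act on $\D$ by $a\mapsto T_\bA$ and $b\mapsto T_\bB$. It acts on $\RR^2$, with standard basis $e_A,e_B$, by Thurston's matrices
\begin{equation}\label{rho}
\rho(a)=\begin{pmatrix}1&\mu\\0&1\end{pmatrix},\qquad
\rho(b)=\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}.
\end{equation}
It also acts on $\ZZ^I=\bigoplus_j\ZZ\delta_j$. Let $\omega$ be the skew form with $\omega(\delta_j,\delta_l)=q_{jl}$ for $j\in I_A$ and $l\in I_B$ which vanishes on $\ZZ^{I_A}$ and on $\ZZ^{I_B}$. Put
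\[
R(a)x:=x+\sum_{j\in I_A}k_j\,\omega(\delta_j,x)\delta_j,\qquad
R(b)x:=x+\sum_{j\in I_B}k_j\,\omega(\delta_j,x)\delta_j .
\]

\begin{thm}[Theorems \ref{convex}, \ref{exact} and \ref{entropy}]\label{intro-exact}
Let $(\bA,\bB)$ be a connected pair.
\begin{enumerate}
\item For every $M\in\D$ there is a seminorm $\|\cdot\|_M$ on $\RR^2$ such that
\[
\sum_{j\in I_Y}p_j\,\ib(gE_j,M)=\|\rho(g)e_Y\|_M\qquad(g\in F_2,\ Y\in\{A,B\}).
\]
\item $\ib(E_j,gE_l)=|\omega(\delta_j,R(g)\delta_l)|$ for all $g\in F_2$ and $j,l\in I$.
\item If the dg-enhancement is smooth, the categorical entropy $\hcat(g)$ of every $g\in F_2$ is the logarithm of the spectral radius of $\rho(g)$.
\end{enumerate}
\end{thm}

In particular, the numbers in (ii) and (iii) depend neither on the degrees of the morphisms between the $E_j$ nor on their higher products.

\subsection{The center for K3 surfaces}
Let $X$ be a complex projective K3 surface, and $\Aut_t(X)$ the group of automorphisms acting trivially on ${\rm NS}(X)$. Barbacovi--Kikuta showed that $\Aut_t(X)\times\ZZ[1]$ is the center of the group of autoequivalences preserving the distinguished component of the space of stability conditions (\cite[Theorem 1.4]{BK}). Savelyeva proved that it is the center of the whole group (\cite{Sav}). We show that a much weaker condition than commutativity already singles out this subgroup.

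\begin{thm}[Theorem \ref{center}]
An autoequivalence $\Phi$ of $\D^b(X)$ lies in $\Aut_t(X)\times\ZZ[1]$ if and only if $\hcat(\Phi T_E\Phi^{-1}T_E^{-1})$ is bounded as $E$ runs over the spherical objects.
\end{thm}

\subsection{Related works}
The inequality \eqref{BK-ineq} goes back to Keating, who proved it in Fukaya categories and gained a factor $2$ for $|n|\ge2$ under further assumptions (\cite[Section 7]{Kea}). Other proofs, in special cases, are due to Volkov (\cite[Lemma 3.3]{Vol}) and Savelyeva (\cite[Section 6]{Sav}). Like these authors, we study the cone of $N\to T_E^nN$. Our new input is Lemma \ref{key}, which computes its intersection numbers exactly.

Volkov classified the groups generated by two twists along spherical sequences (\cite{Vol}); we do not treat that generalization. Freeness for more than two twists was proved by Kim under a formality assumption (\cite{Kim}), and studied on K3 surfaces by Nordskova--Van den Bergh (\cite{NVdB}). For ADE graphs with all $k_j=1$ and $d\ne1$, Theorem \ref{intro-class}\,(ii) also follows from the faithfulness of the braid group action (\cite{NV}) together with \cite{Cri}. Barbacovi--Kim computed the entropy of the product $T_{E_2}T_{E_1}$ (\cite{BKim}). For entropy in plumbings along trees, see \cite{BL,GWX}.

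The models for our statements are the theorems on real surfaces recalled in Section \ref{section-MCG}. The proof of Lemma \ref{key} uses the construction of Auslander--Reiten triangles from Serre duality (\cite{RVdB}), and Lemma \ref{resolution} is modelled on reflection functors (\cite{BGP}).

\bigskip
\noindent{\bf Notation and Convention.}
\begin{itemize}
\item $\A$ is a proper dg-category over a field $K$, and $\D:=\D(\A)^c$ is assumed to have a Serre functor $\cS$. The category $\D$ is Krull--Schmidt.
\item $\Hom^\bullet(M,N):=\bigoplus_p\Hom(M,N[p])[-p]$. We write $M\sim N$ if $M\simeq N[s]$ for some $s\in\ZZ$.
\item A triple of non-negative real numbers is \emph{balanced} if each is at most the sum of the other two. Sums of balanced triples are balanced, and $i(M,-)$ takes an exact triangle to a balanced triple.
\end{itemize}

\section{Preliminaries on spherical objects}
\subsection{Spherical twists}
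An object $E$ is \emph{spherical} if $\cS E\simeq E[d]$ and $\Hom^\bullet(E,E)\simeq K\oplus K[-d]$. Then $i(E,M)=i(M,E)$, and the twist fits into exact triangles
\begin{equation}\label{twist}
\Hom^\bullet(E,M)\otimes E\xrightarrow{ev}M\to T_EM .
\end{equation}
We use the following standard facts (\cite{ST}, \cite[Section 2]{BK}). We have $T_EE\simeq E[1-d]$, $T_{E[1]}=T_E$ and $\Phi T_E\Phi^{-1}=T_{\Phi E}$. Twists along orthogonal objects commute. The opposite category $\D^{op}$ has the same spherical objects, and its twist along $E$ is $T_E^{-1}$. Finally, composition followed by a trace gives the perfect pairing
\begin{equation}\label{serre}
\Hom(\cS^{-1}N,M)\times\Hom(M,N)\to K .
\end{equation}

\subsection{The category generated by a spherical object}
Let $K[t]$ be the dg-algebra with $\deg t=1-d$ and zero differential.

\begin{thm}[{\cite[Section 2 and Theorem 3.1]{KYZ}}]\label{KYZ}
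For a spherical object $E$, the category $\gen E$ is equivalent to the full subcategory of $\D(K[t])$ of dg-modules whose total cohomology is finite dimensional and killed by a power of $t$, with $E$ corresponding to $K$. The cohomology functor $H$ to graded $K[t]$-modules is injective on isomorphism classes, and the composite of two morphisms killed by $H$ is zero.
\end{thm}

Hence the indecomposable objects of $\gen E$ are the shifts of $U_r:=K[t]/t^r$ for $r\ge1$. The two-term free resolution of $U_r$ gives
\begin{equation}\label{min}
i(U_r,U_s)=2\min(r,s).
\end{equation}
Thus $r$ is preserved by autoequivalences. In particular, $\Phi E\sim E$ implies $\Phi U_r\sim U_r$.

\begin{lem}\label{disjoint}
If $E\not\sim F$ are spherical, then $\gen E\cap\gen F=0$.
\end{lem}
\begin{proof}
Up to shifts of the grading, there are exact sequences $0\to U_r\to U_{r-1}\oplus U_{r+1}\to U_r\to0$. So every non-zero object of $\gen E$ generates it. If the intersection is non-zero, then $F\in\gen E$, and \eqref{min} gives $F\sim E$.
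\end{proof}

For a collection $\bA$, the thick subcategory $\gen\bA$ generated by its members is the orthogonal sum of the $\gen{E_j}$. We write $H=(H_j)_j$ for the resulting functor on it.

\begin{dfn}
The \emph{length} of $P\in\gen\bA$ is the vector $\ell(P):=(\dim H_jP)_j$. We call $P$ \emph{small} if $t^{k_j}H_jP=0$ for all $j$. An object of $\D$ is \emph{$\bA$-reduced} if it has no non-zero summand in $\gen\bA$.
\end{dfn}

\section{Mapping class groups and multitwists}\label{section-MCG}
For disjoint simple closed curves on a real surface, the inequality of Theorem \ref{intro-ineq} is \cite[Proposition 3.4]{FM}. If two multicurves fill the surface, their multitwists act affinely on a singular flat structure, with derivatives \eqref{rho}. An element is pseudo-Anosov exactly when its matrix is hyperbolic, and its stretch factor is then the spectral radius (Thurston, \cite{Thu}). Leininger determined when two positive multitwists generate a free group (\cite{Lei}; see also \cite{HT}).

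We have no flat structure at our disposal, and we shall only use the following classical facts on the matrices. The first is the usual ping-pong argument. The second follows from the presentation $\ZZ/2*\ZZ/h$ of the Hecke group, in which the image of $F_2$ has index $1$ for odd $h$ and index $2$ for even $h$.

\begin{lem}[cf. \cite{Lei}]\label{hecke}
Let $\bar\rho\colon F_2\to{\rm PSL}_2(\RR)$ be induced by \eqref{rho}.
\begin{enumerate}
\item If $\mu\ge2$, then $\bar\rho$ is injective.
\item If $\mu=2\cos(\pi/h)$ with $h\ge3$, then $\bar\rho$ factors through $\Art_h$. Its kernel there is the center, which is infinite cyclic and generated by $(ba)^h$ for odd $h$ and by $(ba)^{h/2}$ for even $h$.
\end{enumerate}
\end{lem}

\section{The optimal inequality}
Throughout this section, $\bA=(E_j,k_j)_j$ is a collection.

\begin{lem}\label{key}
Let $M$ be $\bA$-reduced and $P,P'\in\gen\bA$.
\begin{enumerate}
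\item Every morphism $P\to P'$ which factors through $M$ is killed by $H$.
\item $i(M,P)=i(P,M)=\sum_j\ell(P)_j\,i(E_j,M)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may assume that $P$ and $P'$ are indecomposable and lie in the same $\gen{E}$. Choose a non-zero $w\colon\cS^{-1}P\to P$ which is orthogonal, under \eqref{serre}, to the radical of the local ring $\Hom(P,P)$. Let $u\colon P\to Z$ be the map to its cone. Then $Z\in\gen E$. Since $uw=0$, no component of $u$ to an indecomposable summand of $Z$ is invertible.

Let $f\colon P\to M$. For every $g\colon M\to P$, the composite $gf$ lies in the radical, because $P$ is not a summand of $M$. Hence $fw=0$ by \eqref{serre}, and $f$ factors through $u$. We repeat this with the summands of $Z$. For every $n$, we find that a composite $P\to M\to P'$ is a sum of composites
\[
P\to P_1\to\cdots\to P_n\to P'
\]
of morphisms between indecomposable objects of $\gen E$, of which the first $n$ are not invertible.

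The submodules of $U_r$ are totally ordered. Therefore $\dim\ker+\dim\operatorname{coker}$ is additive along any chain of homomorphisms between such modules whose composite is non-zero. It is positive for a non-invertible homomorphism. So $H$ kills the above composites once $n>\dim HP+\dim HP'$.

(ii) Let $\theta\colon P\to P'$ be killed by $H$, and let $f\colon M[s]\to P$. For every $g\colon\cS^{-1}P'\to M[s]$, the morphism $fg$ is killed by $H$ by (i), so $\theta fg=0$ by Theorem \ref{KYZ}. Hence $\theta f=0$ by \eqref{serre}. This applies to the connecting morphism of a short exact sequence of graded $K[t]$-modules, so $\Hom^\bullet(M,-)$ is exact on such sequences. A composition series gives the formula for $i(M,P)$. Finally, $i(P,M)=i(M,\cS P)$ and $\ell(\cS P)=\ell(P)$.
\end{proof}

\begin{lem}\label{cone}
Let $N$ be $\bA$-reduced. There is an exact triangle $C\to N\xrightarrow{\nu}T_\bA N$ such that:
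\begin{enumerate}
\item $C\in\gen\bA$ is small, and $\ell(C)_j=k_j\,i(E_j,N)$;
\item $\nu f=0$ for every morphism $f\colon P\to N$ from a small object $P$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\nu$ be the composite of the maps $N=N_0\to N_1\to\cdots$ from \eqref{twist}, where $N_{r+1}=T_{E_{j_r}}N_r$ and each index $j$ is used $k_j$ times. Every $N_r$ is $\bA$-reduced, and $i(E_j,N_r)=i(E_j,N)$. Let $C_r[1]$ be the cone of $N\to N_r$. The octahedral axiom gives exact triangles
\[
C_r\to C_{r+1}\to\Hom^\bullet(E_{j_r},N_r)\otimes E_{j_r}\to C_r[1],
\]
whose last arrow factors through $N_r$. By Lemma \ref{key}\,(i), $H$ turns them into short exact sequences. So $H_jC$ has a filtration with $k_j$ quotients, each killed by $t$ and of dimension $i(E_j,N)$. This proves (i).

For (ii), we may assume that $P$ is an iterated extension of at most $k_j$ shifts of $E_j$. Among the maps $N_r\to N_{r+1}$ there are $k_j$ which kill every morphism from a shift of $E_j$. The claim follows by induction on the number of extensions.
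\end{proof}

\begin{thm}\label{ineq}
For any $M,N\in\D$ and $n\in\ZZ$, the following triple is balanced:
\[
i(T_\bA^nM,N),\qquad i(M,N),\qquad |n|\sum_jk_j\,\ib(E_j,M)\,\ib(E_j,N).
\]
\end{thm}
\begin{proof}
We may assume that $M$ and $N$ are indecomposable and $n\ne0$. If one of them lies in $\gen\bA$, then $T_\bA$ fixes it up to shift. In this case the first two numbers agree and the third vanishes.

Otherwise both are $\bA$-reduced. After multiplying the $k_j$ by $|n|$ and, if $n>0$, replacing $M$ by its twist, we may assume that $n=-1$. Apply $i(M,-)$ to the triangle of Lemma \ref{cone}. By Lemma \ref{key}\,(ii), the third number is $i(M,C)$.
\end{proof}

\begin{rem}
To deduce \eqref{BK-ineq}, it remains to consider indecomposable objects one of which, say $M$, lies in $\gen E$. Then $i(E,M)=2$ and $i(T_E^nM,N)=i(M,N)\ge i(E,N)$, by \eqref{min} and Lemma \ref{key}\,(ii).
\end{rem}

For exponents of mixed signs, an asymptotic statement survives.

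\begin{prop}\label{mixed}
Let $d\neq1$, and let $\bB$ be a collection whose members are orthogonal to those of $\bA$. For any $M,N\in\D$ we have, as $n\to\infty$,
\[
i(T_\bA^nM,T_\bB^nN)=n\sum_{j\in I_A\sqcup I_B}k_j\,\ib(E_j,M)\,\ib(E_j,N)+O(1).
\]
\end{prop}
\begin{proof}
As above, we may assume that $M$ and $N$ are reduced for both collections. The triangle $C\to N\to T_\bB^nN$ gives a map
\[
V_n:=\Hom^\bullet(T_\bA^nM,C)\to W_n:=\Hom^\bullet(T_\bA^nM,N).
\]
By Lemmas \ref{key} and \ref{cone} and Theorem \ref{ineq}, $\dim V_n+\dim W_n$ has the asserted form. It suffices to bound the rank of this map.

Let $d>1$. The object $T_\bA^nM$ is an iterated extension of $M$ and of objects $\Hom^\bullet(E_j,M)\otimes E_j[1+r(1-d)]$ with $r\ge0$. Hence $W_n$ lies in degrees $\le c$, for some $c$ independent of $n$. The object $C$ is an iterated extension of the objects $\Hom^\bullet(E_l,N)\otimes E_l[r(1-d)]$, one for each $l\in I_B$ and $0\le r<nk_l$. Moreover $\Hom^\bullet(T_\bA^nM,E_l)\simeq\Hom^\bullet(M,E_l)$. So the part of $V_n$ in degrees $\le c$ has bounded dimension. For $d<1$, reverse the inequalities between degrees.
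\end{proof}

\section{Subgroups generated by two multitwists}
Except in Corollary \ref{disconnected}, $(\bA,\bB)$ is a connected pair, with the notation of \S\ref{intro-1}. The next two results are proved in Section \ref{section-proof}.

\begin{thm}\label{convex}
For every $M\in\D$ there is a seminorm $\|\cdot\|_M$ on $\RR^2$ such that $\sum_{j\in I_Y}p_j\,\ib(gE_j,M)=\|\rho(g)e_Y\|_M$ for all $g\in F_2$ and $Y\in\{A,B\}$.
\end{thm}

\begin{prop}\label{finite}
If $\mu<2$, then $\mu=2\cos(\pi/h)$ for an integer $h\ge3$, and $T_\bA,T_\bB$ satisfy the relation of $\Art_h$. Moreover $(T_\bB T_\bA)^hE_j\simeq E_j[m_j]$ for integers $m_j$ which are not all zero.
\end{prop}

\subsection{Exact intersection numbers}
We call an indecomposable object \emph{basic} if it is spherical or lies in no subcategory $\gen F$ with $F$ spherical. Given a collection, a basic object is either a shift of one of its members or reduced. For $U_r\in\gen F$, Lemmas \ref{disjoint} and \ref{key} give $\ib(E,U_r)=r\,\ib(E,F)$. So, for any $M$, the function $\ib(-,M)$ on spherical objects is a sum of such functions for basic objects.

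\begin{lem}\label{self}
Let $M$ be spherical, and let $Z'\to Z\xrightarrow{u}M$ be an exact triangle such that no shift of $M$ is a summand of $Z$ or $Z'$. Then $i(M,Z')=i(M,Z)$.
\end{lem}
\begin{proof}
The morphism $u$ is neither zero nor a split epimorphism. So the map $\Hom^\bullet(M,Z)\to\Hom^\bullet(M,M)$ is non-zero by \eqref{serre}, and misses the identity. Its rank is therefore $1$, and $i(M,Z')=(i(M,Z)-1)+(2-1)$.
\end{proof}

\begin{lem}\label{local}
For $M\in\D$, $g\in F_2$, $l\in I_B$ and $n\in\ZZ$, the triple
\[
\ib(ga^nE_l,M),\qquad \ib(gE_l,M),\qquad |n|\sum_{j\in I_A}k_jq_{jl}\,\ib(gE_j,M)
\]
is balanced. The same holds with the roles of $\bA$ and $\bB$ exchanged.
\end{lem}
\begin{proof}
We may assume that $n\ge1$, $g=1$ and $M$ is basic. If $M$ is a shift of a member of $\bA$, the first two numbers agree and the third vanishes.

Otherwise $M$ is $\bA$-reduced. By connectedness, $q_{jl}>0$ for some $j$, so $E_l$ is $\bA$-reduced as well. The third number is $i(M,C)$, for the triangle $C\to E_l\to T_\bA^nE_l$ of Lemma \ref{cone}. This proves the claim unless $M\sim E_l$ or $M\sim T_\bA^nE_l$. These two cases exclude each other, since $i(T_\bA^{nr}E_l,E_l)$ is unbounded in $r$ by Theorem \ref{ineq}. In either case one of the three numbers is zero, and the other two agree by Lemma \ref{self}.
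\end{proof}

Let $m\in I_W$, where $W\in\{A,B\}$. The seminorm $\|\cdot\|_{E_m}$ vanishes on $e_W$, and it is non-zero by connectedness. Hence there is $c_m>0$ with
\begin{equation}\label{det}
\sum_{l\in I_Y}p_l\,\ib(gE_l,E_m)=c_m\,|\det(e_W,\rho(g)e_Y)|\qquad(g\in F_2,\ Y\in\{A,B\}).
\end{equation}

\begin{thm}\label{exact}
We have $\ib(E_m,gE_l)=|\omega(\delta_m,R(g)\delta_l)|$ for all $g\in F_2$ and $m,l\in I$.
\end{thm}
\begin{proof}
We prove, by induction on the length of $g$, that for $l\in I_Y$
\[
\omega(\delta_m,R(g)\delta_l)=\sgn\det(e_W,\rho(g)e_Y)\cdot\ib(gE_l,E_m).
\]
For $g=1$ this is the definition of $\omega$. We pass from $g$ to $ga^\varepsilon$ with $\varepsilon=\pm1$; the case of $gb^{\varepsilon}$ is the same up to sign. Nothing changes for $l\in I_A$. For $l\in I_B$, let $(\alpha_l,\beta_l,\gamma_l)$ be the triple of Lemma \ref{local} with $n=\varepsilon$ and $M=E_m$, and put
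\[
x:=\det(e_W,\rho(g)e_B),\qquad y:=\varepsilon\mu\det(e_W,\rho(g)e_A).
\]
Since $\sum_lk_jq_{jl}p_l=\mu p_j$, formula \eqref{det} gives
\[
\sum_lp_l\,(\alpha_l,\beta_l,\gamma_l)=c_m\,(|x+y|,|x|,|y|).
\]
One entry on the right is the sum of the other two. As each triple on the left is balanced, it satisfies the same equality. Also, an entry which vanishes on the right vanishes in each triple. Hence
\[
\sgn(x+y)\,\alpha_l=\sgn(x)\,\beta_l+\sgn(y)\,\gamma_l .
\]
We have $R(ga^\varepsilon)\delta_l=R(g)\delta_l+\varepsilon\sum_{j\in I_A}k_jq_{jl}R(g)\delta_j$. By induction, the right hand side of the last display is therefore $\omega(\delta_m,R(ga^\varepsilon)\delta_l)$.
\end{proof}

\subsection{Relations}
\begin{thm}\label{class}
The map $a\mapsto T_\bA$, $b\mapsto T_\bB$ identifies $\gen{T_\bA,T_\bB}$ with $F_2$ if $\mu\ge2$, and with $\Art_h$ if $\mu=2\cos(\pi/h)$. No other value of $\mu$ occurs. Only the identity of this group fixes every $E_j$ up to isomorphism.
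\end{thm}
\begin{proof}
Suppose that $g\in F_2$ fixes every $E_j$. By \eqref{det}, the entries of $\rho(g)$ have the same absolute values as those of the identity matrix. So $\rho(g)=\pm1$. If $\mu\ge2$, then $g=1$ by Lemma \ref{hecke}.

If $\mu<2$, the action factors through $\Art_h$ by Proposition \ref{finite}. By Lemma \ref{hecke}, the image of $g$ in $\Art_h$ is central, and its square is $(ba)^{hr}$ for some $r\in\ZZ$. Proposition \ref{finite} forces $r=0$. The center is torsion-free, so the image of $g$ is trivial.
\end{proof}

\begin{rem}
We have $\mu<2$ exactly when $2-\Lambda$ is a Cartan matrix of finite type, and $h$ is then its Coxeter number. Since $\Lambda_{jl}\Lambda_{lj}=k_jk_lq_{jl}^2$, this means that all $q_{jl}\le1$ and that one of the following holds:
\begin{itemize}
\item the graph is of type ADE, and all exponents are $1$;
\item the graph is a chain with $r\ge2$ vertices, one end has exponent $2$, and the other exponents are $1$ (here $h=2r$);
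\item the graph has two vertices, with exponents $1$ and $3$ (here $h=6$).
\end{itemize}
\end{rem}

For two arbitrary collections, form the graph whose vertices are their members up to shift and whose edges are the pairs with $\ib>0$. A common member is an isolated vertex. A component $\Gamma$ with an edge is a connected pair; let $\mu_\Gamma$ be its eigenvalue, and $N_\Gamma\subset F_2$ the subgroup of relations given by Theorem \ref{class}. For an isolated vertex $\Gamma$ with exponents $k,k'\ge0$ in $\bA,\bB$, put $\mu_\Gamma:=0$, and let $N_\Gamma$ be the kernel of $F_2\to\ZZ$, $a\mapsto k$, $b\mapsto k'$.

\begin{cor}\label{disconnected}
Two multitwists generate a free group of rank $2$ if and only if $\mu_\Gamma\ge2$ for some component $\Gamma$. If $d\ne1$, or if there is no isolated vertex, then $\gen{T_\bA,T_\bB}\simeq F_2/\bigcap_\Gamma N_\Gamma$.
\end{cor}
\begin{proof}
Twists from different components commute and fix each other's objects. So $\bigcap_\Gamma N_\Gamma$ acts trivially. Conversely, a word which acts trivially lies in $N_\Gamma$ if $\Gamma$ has an edge, by the last assertion of Theorem \ref{class}. It also lies in $N_\Gamma$ if $\Gamma=\{E\}$ and $d\neq1$, because $T_EE\simeq E[1-d]$. Finally, if all $\mu_\Gamma<2$, then the commutator of $a$ and $(ba)^r$ lies in every $N_\Gamma$, for $r\ge1$ a common multiple of the Coxeter numbers.
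\end{proof}

\subsection{Entropy}
Suppose that $\A$ is smooth. By \cite[Theorem 2.6]{DHKK}, the categorical entropy is $\hcat(\Phi)=\lim_n\frac1n\log i(G,\Phi^nG)$ for any split generator $G$ of $\D$.

\begin{thm}\label{entropy}
For every $g\in F_2$, the entropy $\hcat(g)$ is the logarithm of the spectral radius of $\rho(g)$.
\end{thm}
\begin{proof}
Choose $G$ with every $E_j$ as a summand. By \eqref{det}, $i(G,g^nG)\ge c\,\|\rho(g)^n\|$ for some $c>0$.

Let $w\in F_2$ and $x\in\{a^{\pm1},b^{\pm1}\}$. Theorem \ref{ineq}, with $M=G$ and $N=w^{-1}G$, and Theorem \ref{convex} give
\[
i(wxG,G)\le i(wG,G)+c'\|\rho(w)\|,
\]
where $c'$ depends only on $G$ and the pair. Summing over the initial segments of the word $g^{-n}$, we get $i(G,g^nG)=i(g^{-n}G,G)\le c''\sum_{r=0}^n\|\rho(g)^{-r}\|$. The matrices $\rho(g)^{\pm1}$ have the same spectral radius, which completes the proof.
\end{proof}

\begin{rem}\label{sharp}
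(i) Let $E,F$ be spherical with $q:=\ib(E,F)>0$. Theorem \ref{exact} gives $i(T_E^mF,F)=|m|q^2$ for $m\ne0$. For $M=T_E^mF$, $N=F$ and $|n|>|m|>0$, the difference in Theorem \ref{intro-ineq} is thus $\sgn(mn)\,i(M,N)$. So both bounds are attained.

(ii) Positivity of the exponents is needed for every $d$. Let $i(E_1,E_2)=i(E_2,E_3)=1$ and $i(E_1,E_3)=0$, and put $\Phi:=T_{E_1}T_{E_3}^{-1}$. Since $T_{E_j}E_2\sim T_{E_2}^{-1}E_j$ for $j=1,3$, we have $i(\Phi^{\pm1}E_2,E_2)=0$. Hence Theorem \ref{intro-ineq}, with $|k_j|$ in place of $k_j$, fails for $M=\Phi^{-1}E_2$, $N=E_2$ and $n=2$. Also, $T_{E_2}^k$ commutes with $\Phi T_{E_2}^k\Phi^{-1}$ however large $k$ is, so Theorem \ref{intro-class} fails too. We do not classify the groups which arise with mixed signs.
\end{rem}

\section{Proofs of Theorem \ref{convex} and Proposition \ref{finite}}\label{section-proof}
\subsection{Two-term resolutions}
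Let $(\xi_0,\xi_1)$ be a connected pair with matrix $\Lambda$. Define collections $\xi_n$ for all $n\in\ZZ$ by
\begin{equation}\label{sequence}
\xi_{n+1}=T_{\xi_n}(\xi_{n-1}),
\end{equation}
where the members keep their indices and exponents. We write $\xi_{n,j}$ for the member with index $j$. Each $(\xi_{n-1},\xi_n)$ is a connected pair with the same matrix $\Lambda$. In particular it has no common member, so $\gen{\xi_{n-1}}\cap\gen{\xi_n}=0$ by Lemma \ref{disjoint}. Define polynomials by $u_0=0$, $u_1=1$ and $u_{n+1}(x)=xu_n(x)-u_{n-1}(x)$.

\begin{lem}\label{resolution}
If $\mu<2$, then $\mu=2\cos(\pi/h)$ for an integer $h\ge3$. Put $h:=\infty$ if $\mu\ge2$.
\begin{enumerate}
\item Let $E=\xi_{0,j}$. For every integer $n$ with $1\le n\le h$, there is an exact triangle $P\to P'\to E$ with small objects $P\in\gen{\xi_n}$ and $P'\in\gen{\xi_{n-1}}$ such that
\[
\ell(P')=u_n(\Lambda)\delta_j,\qquad \ell(P)=u_{n-1}(\Lambda)\delta_j .
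\]
If $n<h$, then $P'\ne0$ and $E$ is $\xi_n$-reduced. If $n=h$, then $P'=0$.
\item If $h<\infty$, there is an involution $\sigma$ of $I$, preserving the $k_j$ and the $p_j$, such that $\xi_{n,j}\sim\xi_{n+h,\sigma(j)}$ for all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
We call a triangle as in (i) a \emph{resolution at stage $n$}. At stage $1$, take $P=0$ and $P'=E$. Suppose that $P\xrightarrow{f}P'\to E$ is a resolution at stage $n$ with $P'\ne0$. Then $P'$ is $\xi_n$-reduced. So is the indecomposable object $E$, since $E\in\gen{\xi_n}$ would imply $P'\in\gen{\xi_n}$.

Take the triangle $C\to P'\to T_{\xi_n}P'$ of Lemma \ref{cone}. We have $\ell(C)=\Lambda\ell(P')$ by Lemma \ref{key}\,(ii). As $P$ is small, $f$ lifts to a morphism $P\to C$. Let $P''$ be its cone. The octahedral axiom gives an exact triangle
\begin{equation}\label{step}
T_{\xi_n}P'[-1]\to P''\to E,
\end{equation}
and shows that $P''\to P[1]$ factors through $E$. By Lemma \ref{key}\,(i), the sequence $0\to HP\to HC\to HP''\to0$ is exact. Hence $P''$ is small, $\ell(P'')=\Lambda\ell(P')-\ell(P)$, and \eqref{step} is a resolution at stage $n+1$.

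The positive row vector $p^*:=(p_l/k_l)_l$ satisfies $p^*\Lambda=\mu p^*$. At stage $n$ we therefore have $p^*\ell(P')=u_n(\mu)p^*_j$. So $u_n(\mu)\ge0$ at every stage which is reached, and the construction stops exactly when $u_n(\mu)=0$. If $\mu\ge2$, this never happens. Otherwise $\mu=2\cos\theta$ with $0<\theta<\pi/2$, and $u_n(\mu)=\sin n\theta/\sin\theta$ takes negative values. The first non-positive value with $n\geq1$ must then be zero, so $\theta=\pi/h$. This proves the first assertion and (i).

At stage $h$ we have $E\simeq P[1]$. Thus $E\sim\xi_{h,\sigma(j)}$, where $u_{h-1}(\Lambda)\delta_j=\delta_{\sigma(j)}$. The same argument applies when we start from any $(\xi_n,\xi_{n+1})$. The matrix $u_{h-1}(\Lambda)\operatorname{diag}(k_j)$ is symmetric, so $\sigma^2={\rm id}$ and $k_{\sigma(j)}=k_j$. Finally, $u_{h-1}(\mu)=1$ gives $p_{\sigma(j)}=p_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
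Take $(\xi_0,\xi_1)=(\bA,\bB)$. By \eqref{sequence}, $\Psi:=T_{\xi_{n+1}}T_{\xi_n}$ is independent of $n$, so $\Psi=T_\bB T_\bA$. Moreover
\begin{equation}\label{cox}
\Psi\,\xi_{n,j}\simeq\xi_{n+2,j}[k_j(1-d)].
\end{equation}
Hence $T_{\xi_{2r}}=\Psi^rT_\bA\Psi^{-r}$ and $T_{\xi_{2r+1}}=\Psi^rT_\bB\Psi^{-r}$. Lemma \ref{resolution}\,(ii) gives $T_{\xi_h}=T_{\xi_0}$, which is the relation of $\Art_h$. It also gives integers $s_j$ with $\xi_{n+2h,j}\simeq\xi_{n,j}[s_j]$ for $n\in\{0,1\}$.

To compute $\sum_js_j$, we refine $\ell(P)$ to the vector $\ell_z(P)$ of Hilbert series of the $H_jP$. For $n\geq1$, we use on $\gen{\xi_{n+1}}$ the functor $H$ transported from $\gen{\xi_{n-1}}$ by $T_{\xi_n}$. Thus $\ell_z(\xi_{n,j}[-s])=z^s\delta_j$. The exact sequences used to compute $\ell(C)$ are graded. So $\ell_z(C)=\Lambda_n\ell_z(P')$, for a matrix $\Lambda_n$ over $\ZZ[z^{\pm1}]$ which does not depend on $P'$. The step \eqref{step} therefore acts on $(\ell_z(P'),\ell_z(P))$ by
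\[
\Theta_n(x,y):=(\Lambda_nx-y,\ zx).
\]
We have $\det\Theta_n=\pm z^{|\xi_{n-1}|}$, where $|\xi|$ is the number of members of $\xi$. When $P'=0$, we continue with the resolution $0\to P[1]\to E$ at stage $n+1$. This second kind of step acts by $-z^{-1}\Theta_n$.

Start at stage $1$ from $(P',P)=(\xi_{0,j},0)$ or $(0,\xi_{1,j})$, and proceed to stage $2h+1$. By Lemma \ref{resolution}, exactly two steps are of the second kind, and we arrive at the pair of objects from which we started. Hence $\Theta_{2h}\cdots\Theta_1$ is diagonal, with entries $z^{s_j+2}$. Taking determinants gives $\sum_js_j=(h-2)|I|$. By \eqref{cox},
\[
\sum_jm_j=(h-2)|I|+h(1-d)\sum_jk_j .
\]
This is positive for $d\le1$ and negative for $d\ge2$.
\end{proof}

\subsection{Faces}
To prove Theorem \ref{convex}, we may fix a basic object $M$. We first construct a seminorm along each sequence \eqref{sequence}, and then glue these seminorms.

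A \emph{marked collection} $\xi$ is $g\bA$ together with the vector $v_\xi=\pm\rho(g)e_A$, or $g\bB$ together with $v_\xi=\pm\rho(g)e_B$, for some $g\in F_2$. Here the members are taken up to shift, and we remember their numbers $k_j,p_j$ but not their indices. Put
\[
f(\xi):=\sum_jp_j\,\ib(gE_j,M),
\]
the sum being over the members of $\xi$. We need a seminorm with value $f(\xi)$ at each $v_\xi$.

Let $\tau_\xi$ act on marked collections by $T_\xi$ on the members and by $v\mapsto v+\mu\det(v_\xi,v)v_\xi$ on the vector. This is the action of $gag^{-1}$ or $gbg^{-1}$.

A \emph{side} is an ordered pair $(\xi,\eta)$ of marked collections of the form $(g\bA,g\bB)$ or $(g\bB,g\bA)$. Choose the signs so that $\det(v_\xi,v_\eta)=1$. The \emph{sector} of the side is $\{xv_\xi+yv_\eta\mid xy\ge0\}$. The sectors of $(\xi,\eta)$ and $(\eta,\xi)$ cover $\RR^2$ and meet in two lines. A seminorm \emph{fits} the side if its value at $xv_\xi+yv_\eta$ is $xf(\xi)+yf(\eta)$ for all $x,y\ge0$.

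Summing Lemma \ref{local} with the weights $p_l$ gives, for every side $(\xi,\eta)$ and $n\geq1$,
\begin{equation}\label{corner}
f(\eta)+f(\tau_\xi^n\eta)\ge n\mu f(\xi).
\end{equation}

The \emph{face} of a side $(\xi_0,\xi_1)$ is the set of sides $(\xi_{n-1},\xi_n)$ for $n\in\ZZ$, where $\xi_{n+1}=\tau_{\xi_n}\xi_{n-1}$. The vectors $v_n$ of the $\xi_n$ can be chosen so that
\[
v_{n+1}=\mu v_n-v_{n-1},\qquad \det(v_m,v_n)=u_{n-m}(\mu)\quad(m\le n).
\]
This determinant is positive for $0<n-m<h$. If $h<\infty$, then $v_{n+h}=-v_n$, and $\xi_{n+h}=\xi_n$ by Lemma \ref{resolution}\,(ii). So a face has $h$ sides, and their sectors have disjoint interiors.

\begin{lem}\label{face}
For every face there is a seminorm which fits all of its sides.
\end{lem}
\begin{proof}
Write $f_n:=f(\xi_n)$, and abbreviate $u_n(\mu)$ to $u_n$. Take the resolutions $P_j\to P'_j\to\xi_{0,j}$ at stage $n$. If $M$ is reduced for $\xi_{n-1}$ and $\xi_n$, then Lemma \ref{key}\,(ii) and $\Lambda p=\mu p$ give
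\begin{equation}\label{weighted}
\sum_jp_j\,i(M,P'_j)=u_nf_{n-1},\qquad\sum_jp_j\,i(M,P_j)=u_{n-1}f_n .
\end{equation}

Suppose first that $M$ is reduced for every $\xi_n$. Then $|u_nf_{n-1}-u_{n-1}f_n|\le f_0$ for $1\le n\le h$. Let $\lambda_n$ be the linear form with $\lambda_n(v_{n-1})=f_{n-1}$ and $\lambda_n(v_n)=f_n$. Since $v_0=u_nv_{n-1}-u_{n-1}v_n$, we have shown that $|\lambda_n(v_0)|\le f_0$. By renumbering,
\[
|\lambda_n(v_m)|\le f_m
\]
for $0\le n-m\le h$. If $h<\infty$, this holds for all $m,n$ by periodicity. If $h=\infty$, we obtain it for $m>n$ by applying the same argument in $\D^{op}$, where the sequence \eqref{sequence} is reversed. Hence $\sup_n|\lambda_n|$ is a seminorm with value $f_m$ at $v_m$. On the cone spanned by $v_{n-1}$ and $v_n$ it is at most $\lambda_n$ by convexity, so it equals $\lambda_n$.

Otherwise we may assume that $M$ is a shift of a member of $\xi_0$, so $f_0=0$. By Lemma \ref{resolution}\,(i), $M$ is $\xi_n$-reduced for $0<n<h$. For $2\le n<h$ we have $i(M,P_j)=i(M,P_j')$. Indeed, this follows from Lemma \ref{self} if $M\sim\xi_{0,j}$, and from $i(M,\xi_{0,j})=0$ otherwise. Thus \eqref{weighted} gives $f_n=u_nf_1$ for $0\le n<h$. If $h=\infty$, the argument in $\D^{op}$ gives $f_{-n}=u_nf_{-1}$, and $f_{-1}=f_1$ because $T_{\xi_0}M\sim M$. In both cases the seminorm $f_1|\det(v_0,\cdot)|$ fits all sides.
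\end{proof}

\subsection{Gluing}
\begin{proof}[Proof of Theorem \ref{convex}]
We construct countable sets $\Sigma_m$ of sides whose sectors have disjoint interiors, and seminorms $\|\cdot\|_m$ fitting all sides in $\Sigma_m$, with the following property.
\begin{itemize}
\item[$(*)$] For each $(\xi,\eta)\in\Sigma_m$ there are $r,s\ge1$ such that $(\tau_\xi^{-r}\eta,\xi)$ and $(\eta,\tau_\eta^s\xi)$ lie in $\Sigma_m$.
\end{itemize}
Let $\Sigma_0$ be the face of $(\bA,\bB)$, with the seminorm of Lemma \ref{face}.

Given $\Sigma_m$, choose $(\xi,\eta)\in\Sigma_m$, and let $\Pi$ be the face of the opposite side $(\eta,\xi)$. The sectors of the other sides of $\Pi$ lie in the sector of $(\xi,\eta)$. Let $\Sigma_{m+1}$ be obtained by replacing $(\xi,\eta)$ with these other sides. They include $(\xi,\tau_\xi\eta)$ and $(\tau_\eta^{-1}\xi,\eta)$, so $(*)$ persists.

Define $\|\cdot\|_{m+1}$ to be the seminorm of $\Pi$ on the sector of $(\xi,\eta)$, and $\|\cdot\|_m$ elsewhere. This function is continuous and absolutely homogeneous, and it is locally convex away from the lines $\RR v_\xi$ and $\RR v_\eta$. The line $\RR v_\xi$ separates the sectors of $(\tau_\xi^{-r}\eta,\xi)$ and $(\xi,\tau_\xi\eta)$. The function is linear on the two cones adjacent to $v_\xi$, and their other spanning vectors add up to $(r+1)\mu v_\xi$. So convexity near $v_\xi$ amounts to
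\[
f(\tau_\xi^{-r}\eta)+f(\tau_\xi\eta)\ge(r+1)\mu f(\xi),
\]
which is \eqref{corner}. The same holds near $v_\eta$. The function is therefore convex on every line which misses the origin, and on all lines by continuity. Thus $\|\cdot\|_{m+1}$ is a seminorm fitting $\Sigma_{m+1}$. Since $\|\cdot\|_m$ fits $(\xi,\eta)$, we also have $\|\cdot\|_{m+1}\le\|\cdot\|_m$.

We make the choices so that every side which appears is eventually replaced. Then both faces containing it are used. So the set of unordered pairs which appear is closed under the moves $\{\xi,\eta\}\mapsto\{\xi,\tau_\xi^{\pm1}\eta\}$. On $\{g\bA,g\bB\}$, these moves multiply $g$ on the right by $a^{\pm1}$ or $b^{\pm1}$. Hence every marked collection $\xi$ appears, and $\|v_\xi\|_m=f(\xi)$ for all large $m$. The decreasing limit of the $\|\cdot\|_m$ is the required seminorm.
\end{proof}

\section{Autoequivalence groups of K3 surfaces}
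Let $X$ be a complex projective K3 surface, so that $d=2$ and all line bundles are spherical.

\subsection{The center}
We use two results of Savelyeva (\cite[Theorem 1.1 and Corollary 1.3]{Sav}). The center of $\Aut(\D^b(X))$ is $\Aut_t(X)\times\ZZ[1]$, and an autoequivalence which fixes every spherical object lies in $\Aut_t(X)$.

\begin{thm}\label{center}
For $\Phi\in\Aut(\D^b(X))$ the following are equivalent, where $E$ runs over the spherical objects:
\begin{enumerate}
\item $\Phi\in\Aut_t(X)\times\ZZ[1]$;
\item $\hcat(\Phi T_E\Phi^{-1}T_E^{-1})$ is bounded;
\item $i(E,\Phi E)$ is bounded.
\end{enumerate}
In particular, every non-central normal subgroup contains elements of arbitrarily large entropy.
\end{thm}
\begin{proof}
Under (i) the commutators are trivial, so (ii) holds.

Suppose that $q:=\ib(E,\Phi E)>0$. The commutator is then the word $ab^{-1}$ for the connected pair $(\{\Phi E\},\{E\})$ with exponents $1$. Its matrix has trace $2+q^2$, so its entropy exceeds $\log(1+q^2)$ by Theorem \ref{entropy}. Thus (ii) implies (iii).

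Assume (iii), and suppose that $F':=\Phi F\not\sim F$ for some spherical $F$. A sufficiently negative line bundle $L$ satisfies $\ib(F,L)>0$ and $\ib(F',L)>0$. Put $L':=\Phi L$, so that $\ib(F',L')>0$ and $\Phi(T_F^nL)=T_{F'}^nL'$. If $i(F,F')=0$, then $i(T_F^nL,T_{F'}^nL')$ is unbounded by Proposition \ref{mixed}. If $i(F,F')>0$, Theorem \ref{ineq} shows that $\ib(F,T_{F'}^nL')\ge n-O(1)$ and $i(L,T_{F'}^nL')=O(n)$. A further application gives
\[
i(T_F^nL,T_{F'}^nL')\ge n\,\ib(F,L)\,\ib(F,T_{F'}^nL')-i(L,T_{F'}^nL')\ge n^2-O(n).
\]
Both cases contradict (iii).

Hence $\Phi F\simeq F[s_F]$ for every spherical $F$. If $i(F,L)>0$, comparing the degrees of $\Hom^\bullet(L,F)$ gives $s_F=s_L$. Any two spherical objects have non-zero intersection number with a common line bundle, so $s:=s_F$ is constant. Then $\Phi\circ[-s]$ fixes every spherical object, which gives (i).
\end{proof}

\subsection{Examples}
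\begin{eg}
Let $C_1,C_2$ be distinct $(-2)$-curves on $X$, so that $i(\mathcal O_{C_1},\mathcal O_{C_2})=C_1.C_2$. For $k_1,k_2\ge1$, the powers $T_{\mathcal O_{C_1}}^{k_1}$ and $T_{\mathcal O_{C_2}}^{k_2}$ generate a free group of rank $2$ if and only if $k_1k_2(C_1.C_2)^2\ge4$.
\end{eg}

\begin{eg}
Suppose that $X$ has an elliptic fibration with a section and a fiber of type ${\rm II}^*$. The section and the components of this fiber are ten $(-2)$-curves forming the tree $E_{10}$. Its bipartition divides their structure sheaves into two collections $\bA,\bB$, to which we give exponents $1$. Any two of the ten twists commute or satisfy the braid relation. Nevertheless $\mu>2$, so $T_\bA$ and $T_\bB$ generate a free group. Moreover $\hcat(T_\bA T_\bB)=\log\lambda$ with $\lambda+\lambda^{-1}=\mu^2-2$. As in \cite{Lei}, $\lambda=1.17628\ldots$ is Lehmer's number.
\end{eg}

\end{document}
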